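\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\homo}{{\mathrm H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of Ni's theorem on fibred Dehn surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni showed that when a surgery on a nontrivial null-homotopic knot
produces a surface bundle, and the dual knot has zero algebraic
intersection with the fibre, the dual knot lies in a fibre. We give a
short proof, which also reproves the theorem of Scharlemann and
Thompson on knots in thickened surfaces. The main step is to drill
out two parallel copies of a compressing curve, after which Gabai's
Dehn filling theorem applies directly.
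\end{abstract}

\section{Introduction}

It is difficult in general to say which surgeries on a knot produce a
surface bundle over the circle. For null-homotopic knots, Ni
described these surgeries under one homological assumption, and our
purpose is to give a short proof of his result. Throughout,
$3$--manifolds are compact, connected and oriented, and a knot is
{\it nontrivial} if it bounds no embedded disk.

\begin{thm}[Ni {\cite[Theorem~1.1]{Ni1}}]\label{Main}
Let $Y$ be a $3$--manifold whose boundary is a possibly empty union
of tori, and let $L\subset Y$ be a nontrivial null-homotopic knot
with meridian $\beta$. Let $X$ be the result of surgery on $L$ along
a slope $\alpha\ne\beta$, and let $K\subset X$ be the dual knot.

Assume that $X$ is a bundle over the circle whose fibre $F$ satisfies
$[K]\cdot[F]=0$. Then $K$ is ambient isotopic in $X$ to a curve in
$F$, and $\beta$ is the framing that $F$ induces on this curve. In
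particular, the slopes $\alpha$ and $\beta$ have distance
$\Delta(\alpha,\beta)=1$.
\end{thm}

The theorem arose from Boileau's Problem~1.80C in \cite{Kirby}, which
asks whether a fibred surgery on a null-homotopic knot must be the
longitudinal surgery on a fibred knot. Gabai \cite{G3} proved this for
knots in $S^3$, and Boileau and Wang \cite{BW} studied the general
case. There are counterexamples, given in \cite{Ni1}, and they satisfy
the hypotheses of Theorem~\ref{Main}.

Ni's proof starts by moving $K$ into $F\times I$ with a theorem of
Lackenby \cite[Theorem~A.21]{La}. It then works with sutured manifold
hierarchies, estimates the complexity of cut-and-paste sums, and
compares Euler classes of taut foliations in a product with $S^1$
(see also the correction in \cite{Ni2}). Satellite knots need a
separate argument, using degree one maps and Stallings' fibration
theorem.

The closest later work is that of Scharlemann and Thompson \cite{ST}.
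They reach the same conclusion for a knot in $F\times I$ when the
surgery compresses $F\times0$. They cut $F$ down inductively along
curves found by applying Gabai's Dehn filling theorem \cite{G2} in
$F\times S^1$. That theorem allows one exceptional slope, and most of
their proof goes into showing that the surgery slope is the
exception. They attach $2$--handles and use Scharlemann's theorem on
reducible surgeries \cite{Sch} to find a curve that compresses at both
ends of $F\times I$.

We keep the induction of \cite{ST} and its treatment of the annulus.
Two observations replace the rest.

The first is that a null-homotopy of $L$ gives a homomorphism from the
fundamental group of the manifold containing $K$ to that of the
manifold containing $L$. This is the algebraic part of the degree one
map of \cite{BW}. It transfers incompressibility from one filling to
the other, so Gabai's theorem yields the case of Lackenby's theorem
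that we need in a few lines (Lemma~\ref{Null}).

The second is the new step. If a curve $c\subset F\times0$ bounds a
disk after the surgery, we remove from $F\times S^1$ the two boundary
circles of an annulus $A\subset F\times0$ around $c$. We then add $[A]$
to the homology class under study. Every surface in the new class has
a boundary curve parallel to $c$, so it compresses after the surgery.
This identifies the exceptional slope (Lemma~\ref{Key}). It extends to
all surfaces the quick argument that \cite[Proposition~1.2]{ST} gives
for the torus.

\begin{rem}
Besides classical facts about surfaces in $3$--manifolds, we quote
Gabai's Dehn filling theorem, his theorem on knots in solid tori, and
Property~P. All three are also used in \cite{Ni1}. We use no result of
\cite{Ni1,Ni2,ST,Sch,La,BW}, and we need no separate argument for
satellite knots. Property~P cannot be avoided, since it is the special
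case of Theorem~\ref{Main} in which $K$ lies in a ball. The second
theorem of \cite{Ni1}, on surgeries that lower the Thurston norm, is
not treated here.
\end{rem}

Section~2 states the quoted results and proves Lemma~\ref{Null}.
Section~3 deals with knots in a thickened surface, and Section~4
deduces Theorem~\ref{Main}.

\section{Preliminaries on taut surfaces}

Surfaces in a $3$--manifold $M$ are compact, oriented and properly
embedded unless they are said to lie in $\partial M$. Homology has
integer coefficients unless others are indicated, and we identify
$\homo^1(M)$ with $\homo_2(M,\partial M)$.

\begin{defn}
A surface $S$ is {\it incompressible} if each of its components is
$\pi_1$--injective. Let $x(S)$ be the sum of $\max\{0,-\chi(S_i)\}$
over the components $S_i$ of $S$. The {\it Thurston norm} $x_M(u)$ of
$u\in\homo^1(M)$ is the least value of $x$ on a surface dual to $u$.
It is a seminorm \cite{T}. A surface $S$ dual to $u$ is {\it taut} if
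it is incompressible and $x(S)=x_M(u)$.
\end{defn}

Let $T$ be a torus in $\partial M$, and write $M(\gamma)$ for the
filling of $T$ along a slope $\gamma$. A class $u\in\homo^1(M)$ that
vanishes on $T$ extends uniquely to $M(\gamma)$, and we call the
extension $u$ as well. A surface dual to such a class can be made
disjoint from $T$ without increasing $x$, by capping off its boundary
on $T$ with disks and annuli.

\begin{thm}[Gabai {\cite[Corollary~2.4]{G2}}]\label{Filling}
Let $\partial M$ be a union of tori, let $T$ be one of them, and let
$u\in\homo^1(M)$ vanish on $T$. Then $u$ is dual to a taut surface
$S\subset M$, disjoint from $T$, which is taut in $M(\gamma)$ for all
slopes $\gamma$ on $T$ with at most one exception.
\end{thm}

Gabai's corollary has no atoroidality hypothesis. It is stated for
irreducible $M$, where one may take any taut $S$ that misses $T$ and
has no null-homologous union of components. In general, write
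$M=M_0\#M_1$ with $M_0$ irreducible and $T\subset\partial M_0$. Take
the union of Gabai's surface in $M_0$ and a taut surface in $M_1$.
This works because $M(\gamma)=M_0(\gamma)\#M_1$, and taut surfaces in
the summands together form a taut surface in a connected sum.

\begin{lem}\label{Null}
In Theorem~\ref{Filling}, let $\alpha\ne\beta$ be slopes on $T$. If
the core of the $\beta$--filling is null-homotopic in $M(\beta)$, then
$S$ is incompressible in $M(\alpha)$.
\end{lem}
\begin{proof}
In $M(\beta)$ the curve $\alpha$ is homotopic to a power of the core,
so it is null-homotopic. Hence $\pi_1(M)\to\pi_1(M(\beta))$ factors
through $\pi_1(M(\alpha))$. If $S$ is incompressible in $M(\beta)$, it
is therefore incompressible in $M(\alpha)$. If it is not, then $\beta$
is the exceptional slope and $S$ is taut in $M(\alpha)$.
\end{proof}

The next two theorems supply the base of our induction.

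\begin{thm}[Gabai {\cite[Theorem~1.1]{GS}}]\label{Solid}
Let $K$ be a knot in a solid torus that does not lie in a ball, and
let $N$ be the result of a nontrivial surgery on $K$. Then one of the
following holds.

\noindent{\rm1)} $N$ is a solid torus and $K$ is a closed braid.

\noindent{\rm2)} $N$ has a closed connected summand whose first
homology is finite and nonzero.

\noindent{\rm3)} $N$ is irreducible and $\partial N$ is incompressible.
\end{thm}

\begin{thm}[Property P \cite{KM,CGLS}]\label{PropP}
A nontrivial surgery on a nontrivial knot in $S^3$ is never simply
connected.
\end{thm}

Finally we need two classical descriptions of incompressible surfaces.
For the first see \cite[Section~3]{T} and \cite{W}. When the fibre is
a disk or a sphere, it is the uniqueness of the non-separating disk in
$D^2\times S^1$ or sphere in $S^2\times S^1$. The second says that
essential surfaces in a Seifert manifold are vertical or horizontal;
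see \cite[Section~1.2]{H}.

\begin{thm}\label{Classical}
{\rm1)} In a bundle over the circle with connected fibre $F$, every
incompressible surface homologous to $F$ has a component isotopic to
$F$.

{\rm2)} Let $G$ be a compact connected oriented surface other than a
disk or a sphere. A connected non-separating incompressible surface in
$G\times S^1$ is isotopic either to $C\times S^1$, for a non-separating
circle or proper arc $C\subset G$, or to a surface whose projection to
$G$ is a finite covering.
\end{thm}

\section{Knots in thickened surfaces}

In this section $G$ is a compact connected oriented surface and $K$ is
a knot in the interior of $G\times I$. Let $T$ be the boundary of a
tubular neighbourhood of $K$, let $\alpha\subset T$ be the meridian,
and let $\beta\ne\alpha$ be another slope. We write $N$ for the result
of $\beta$--surgery on $K$, $L\subset N$ for the dual knot, and $G_i$
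for $G\times i\subset\partial N$, $i=0,1$.

Killing $\pi_1(T)$ in the fundamental group of the exterior of $K$
gives
\begin{equation}\label{Quot}
\pi_1(N)/\langle\!\langle L\rangle\!\rangle\cong
\pi_1(G)/\langle\!\langle K\rangle\!\rangle,\qquad
\homo_1(N)/\langle[L]\rangle\cong\homo_1(G)/\langle[K]\rangle.
\end{equation}
In particular, if a curve $c\subset G_i$ bounds a disk in $N$, then
$[c]$ is a multiple of $[K]$ in $\homo_1(G)$.

\begin{defn}
The surgery is {\it degenerate} if $L$ is null-homotopic in $N$, or if
at least one of $G_0,G_1$ is not $\pi_1$--injective in $N$.
\end{defn}

\begin{prop}\label{Product}
If the surgery is degenerate and $L$ is nontrivial in $N$, then $K$ is
isotopic in $G\times I$ to a curve in $G\times\frac12$, and $\beta$ is
the framing induced by $G\times\frac12$.
\end{prop}

The proof is an induction on $G$. The first lemma finds a curve to cut
along, and the second shows that the hypothesis survives the cut.

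\begin{lem}\label{Key}
Suppose the surgery is degenerate and some nonzero $u\in\homo^1(G)$
satisfies $u(K)=0$. Then $K$ can be isotoped off $C\times I$ for some
non-separating circle or proper arc $C\subset G$.
\end{lem}
\begin{proof}
Glue $G_0$ to $G_1$ by the identity, so that $K$ lies in
$W=G\times S^1$. Since $u\ne0$, the surface $G$ is not a disk or a
sphere, and $W$ is irreducible with incompressible boundary. Let $M$
be the exterior of $K$ in $W$. Then $M(\alpha)=W$, and $M(\beta)$ is
$N$ with $G_0$ glued to $G_1$. Pull $u$ back to $W$ and restrict it to
$M$, where it vanishes on $T$.

\smallskip
{\noindent\bf Claim.} The class $u$ is dual to a surface $S\subset W$
that misses $K$ and whose non-separating components are incompressible
in $W$.
\smallskip

If $L$ is null-homotopic in $N$, the Claim follows from
Lemma~\ref{Null}. Otherwise, by the loop theorem, there is a
homotopically nontrivial simple closed curve $c$ in the interior of
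$G_0$, say, that bounds a properly embedded disk $D\subset N$. By
(\ref{Quot}), $u(c)=0$. Let $A$ be an annular neighbourhood of $c$ in
the interior of $G_0$. The class $u$ is induced by a map $G\to S^1$
that is constant on $A$, so it is dual to a proper $1$--manifold
$\Gamma\subset G$ disjoint from $A$.

Let $M'$ be obtained from $M$ by removing thin open tubular
neighbourhoods of the two circles of $\partial A$. What remains of $A$
is a properly embedded annulus in $M'$, which we still call $A$. Let
$v\in\homo^1(M')$ be its dual class. Both $u$ and $v$ vanish on $T$,
so Theorem~\ref{Filling} provides a surface $S'\subset M'$ dual to
$u+v$.

The class $u$ vanishes on the two new boundary tori, because it comes
from $W$ and $u(c)=0$. So on each of them $\partial S'$ is homologous
to $\partial A$, and $S'$ has a boundary curve $\ell$ that is homotopic
to $c$ in $M'$. As $c$ is homotopically nontrivial in $W$, the curve
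$\ell$ is homotopically nontrivial in $S'$. But $D$ misses
$\partial A$, so $\ell$ is null-homotopic in $M'(\beta)$. Thus $S'$ is
not taut in $M'(\beta)$, and it must be taut in $M'(\alpha)$.

In $M'(\alpha)$ the class $u+v$ is also dual to
$(\Gamma\times S^1)\sqcup A$, which is a union of tori and annuli.
Hence $x(S')=0$, and
$$x_{M'}(u)\le x_{M'}(u+v)+x_{M'}(v)\le x(S')+x(A)=0.$$
Since $u$ vanishes on $T$ and on the two new tori, it is dual to a
surface $S$ that misses all three and has $x(S)=0$. Regard $S$ as a
surface in $W$. A component of $S$ that is not incompressible in $W$
is a torus or an annulus which compresses to a sphere or to two disks.
Spheres and disks are null-homologous in $W$, so such a component
separates. This proves the Claim.

Since $u\ne0$, the surface $S$ has a non-separating component $S_0$.
Every loop in $S_0$ can be pushed off $S$, so $u$ vanishes on
$\pi_1(S_0)$. The image of $\pi_1(S_0)$ in $\pi_1(G)$ therefore has
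infinite index. By Theorem~\ref{Classical}(2), an ambient isotopy of
$W$ takes $S_0$ to some $C\times S^1$ with $C$ non-separating, and so
takes $K$ off $C\times S^1$. Lift this isotopy of $K$ to
$G\times\mathbb R$. It moves $K$ through embedded knots to a knot that
misses $C\times\mathbb R$. Shrinking $\mathbb R$ to $(0,1)$ gives the
required isotopy in $G\times I$.
\end{proof}

\begin{lem}\label{Cut}
Suppose $K$ misses $C\times I$, where $C\subset G$ is a non-separating
circle or proper arc, and let $G'$ be $G$ cut along $C$. If the surgery
on $K\subset G\times I$ is degenerate, then so is the surgery on
$K\subset G'\times I$.
\end{lem}
\begin{proof}
Let $N'$ be the surgered $G'\times I$, and suppose that this surgery
is not degenerate. The two copies of $C$ are $\pi_1$--injective in
$G'$, and $G'_0,G'_1$ are $\pi_1$--injective in $N'$. So the two copies
of $C\times I$ are $\pi_1$--injective in $N'$, and $\pi_1(N)$ is an HNN
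extension of $\pi_1(N')$ over $\pi_1(C)$. For each $i$, the group
$\pi_1(G_i)$ is the HNN extension of the subgroup
$\pi_1(G'_i)\le\pi_1(N')$ with the same associated subgroups and stable
letter. A reduced word in the smaller extension is reduced in the
larger one. By Britton's lemma \cite[Section~IV.2]{LS}, both
$\pi_1(N')$ and $\pi_1(G_i)$ inject into $\pi_1(N)$. Hence the surgery
on $K\subset G\times I$ is not degenerate either.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Product}]
We use induction on $g(G)+b_1(G)$, where $g$ denotes the genus. Cutting
along a non-separating circle lowers $g$, cutting along a
non-separating arc lowers $b_1$, and neither operation raises either
number. If some nonzero class in $\homo^1(G)$ vanishes on $K$, then
Lemmas~\ref{Key} and~\ref{Cut} let us pass to $G'$. The knot $L$ is
still nontrivial in $N'\subset N$, so the inductive hypothesis applies.

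Otherwise $[K]$ spans $\homo_1(G;\mathbb Q)$, and there are two cases.

\smallskip
{\noindent\bf Case 1.} $G$ is a disk or a sphere.

The surfaces $G_i$ are simply connected, so degeneracy means that $L$
is null-homotopic in $N$. By (\ref{Quot}), $N$ is simply connected.
Since $G\times I$ is $S^3$ with one or two balls removed,
Theorem~\ref{PropP} shows that $K$ bounds a disk in $G\times I$. Let
$\lambda\subset T$ be the slope of this disk. Then
$\Delta(\lambda,\beta)=|\homo_1(N)|=1$, so $\lambda$ is a longitude of
$L$ and $L$ bounds a disk in $N$. This is excluded by hypothesis.

\smallskip
{\noindent\bf Case 2.} $G$ is an annulus, and $K$ has winding number
$w\ne0$ in the solid torus $G\times I$.

We argue as in \cite[Proposition~1.1]{ST}. The group $\homo_1(N)$ is
infinite because $\partial N$ is a torus, while
$\homo_1(N)/\langle[L]\rangle\cong\mathbb Z/w$ is finite. So $L$ is not
null-homotopic, and by degeneracy the core $c$ of some $G_i$ bounds a
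disk in $N$. Then $[c]$ is a multiple of $[K]$, which forces $w=\pm1$.
It follows that $\homo_1(N)\cong\mathbb Z$, generated by $[L]$.

As $\homo_1(N)$ is torsion-free and $\partial N$ is compressible, only
the first alternative of Theorem~\ref{Solid} is possible. So $K$ is a
closed braid with one strand, that is, a core of $G\times I$, and it is
isotopic to the core of $G\times\frac12$. Its exterior is $T\times I$,
and $N$ is a solid torus whose meridian is parallel to $\beta$. Since
$c$ bounds a disk in $N$, the slope $\beta$ is parallel to $c$. This is
the framing induced by $G\times\frac12$.
\end{proof}

\section{Fibred surgeries on null-homotopic knots}

We return to the notation of Theorem~\ref{Main}.

\begin{proof}[Proof of Theorem~\ref{Main}]
A disconnected fibre consists of parallel copies of a connected fibre,
so we may assume that $F$ is connected. Let $M$ be the exterior of $L$,
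so that $X=M(\alpha)$ and $Y=M(\beta)$. Since $[K]\cdot[F]=0$, the
class dual to $F$ vanishes on the boundary torus of $M$ that surrounds
$K$. By Lemma~\ref{Null}, there is an incompressible surface in $X$
that is homologous to $F$ and misses $K$. By
Theorem~\ref{Classical}(1), one of its components is isotopic to $F$.
After an ambient isotopy, then, $K$ misses $F$.

Cut $X$ along $F$, so that $K\subset F\times I$, and let $N$ be the
result of $\beta$--surgery on $K$ in $F\times I$. We recover $Y$ from
$N$ by gluing $F\times0$ to $F\times1$. If both of these surfaces are
$\pi_1$--injective in $N$, then $\pi_1(Y)$ is an HNN extension of
$\pi_1(N)$. In that case $\pi_1(N)$ injects into $\pi_1(Y)$, and $L$ is
null-homotopic in $N$. So the surgery is degenerate in every case.
Moreover, $L$ is nontrivial in $N$ because it is nontrivial in $Y$.

By Proposition~\ref{Product}, $K$ is isotopic to a curve in the fibre
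$F\times\frac12$, and $\beta$ is the induced framing. Sliding this
fibre to $F$ completes the isotopy. A framing of $K$ meets the meridian
$\alpha$ once, so $\Delta(\alpha,\beta)=1$.
\end{proof}

\end{document}
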